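\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\varGamma}
\newcommand{\Om}{\varOmega}
\newcommand{\so}{\mathcal S_0}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Existence without curvature estimates]{Closed hypersurfaces of prescribed curvature without concavity or curvature estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

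\begin{abstract}
We prove that two barriers in a spatially compact, globally hyperbolic Lorentzian manifold enclose a closed, uniformly spacelike solution of $F=f(x,\nu)$ which is smooth outside a closed set of measure zero. The elliptic curvature function $F$ may have any convex defining cone and need not be concave. One growth condition is required, but no curvature estimate, no convex function on the ambient space and no bound for the derivatives of $f$.

We also obtain Riemannian versions, among them one for convex hypersurfaces in arbitrary manifolds. Examples show that smooth solutions need not exist and that the underlying regularity theorem is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{G07} Gerhardt studied the problem
\begin{equation}\label{eq}
F_{|M}=f(x,\nu)
\end{equation}
for closed hypersurfaces $M$ of a Riemannian or Lorentzian manifold. For concave $F$ he showed that it can be solved between two barriers once the gradients and the principal curvatures of all solutions have been estimated. This leaves the question of what the barriers yield by themselves.

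The curvature estimates are known only for special $F$. In Lorentzian manifolds the principal cases are the mean curvature \cite{G83} and, in the presence of a strictly convex function, the class $(K^*)$ and the scalar curvature, cf.\ \cite{G03,G06}. For the elementary symmetric polynomials $H_k$ in Euclidean space see \cite{GRW} and the recent papers \cite{Yan,Yang}. For curvature quotients the estimates are false \cite{GRW}. We shall prove an existence theorem that does not use them.

Let $N=N^{n+1}$, $n\ge2$, be Riemannian or Lorentzian; all data are supposed to be smooth. In the Lorentzian case $N$ is globally hyperbolic with a compact Cauchy hypersurface $\so$, its metric is written as
\begin{equation}\label{metric}
e^{2\psi}\{-(dx^0)^2+\sigma_{ij}(x^0,x)dx^idx^j\},
\end{equation}
hypersurfaces are graphs over $\so$, and normals are past directed. We let $\norm\cdot$ be the norm of the Riemannian metric obtained by reversing the minus sign in \eqref{metric}, resp.\ of the metric of $N$ if $N$ is Riemannian.

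Let $\Ga\ne\R^n$ be an open, convex, symmetric cone containing the positive cone $\Ga_+$. Let $F\in C^\infty(\Ga)\cap C^0(\bar\Ga)$ be symmetric with
\begin{equation}
F>0\text{ and }F_i>0\text{ in }\Ga,\qquad F=0\text{ on }\partial\Ga.
\end{equation}
We put $F=0$ outside $\Ga$, so that $F$ is continuous and monotone in $\R^n$.

Let $\Om\subset N$ be a precompact domain bounded by two disjoint closed hypersurfaces $M_1,M_2$, and let $f>0$ be a function on the unit normals over a neighbourhood of $\bar\Om$. The $M_i$ are \emph{barriers} if
\begin{equation}
F_{|M_1}\le f,\qquad F_{|M_2}\ge f.
\end{equation}
In the Riemannian case the normal of $M_1$ points into $\Om$ and that of $M_2$ out of $\Om$. In the Lorentzian case the $M_i$ are spacelike and $M_2$ lies in the future of $M_1$.

Our only further assumption, in force throughout the paper, is that for some $R>0$
\begin{equation}\label{growth}
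F(\ka+R\norm\nu\one)>f(x,\nu)\qquad\forall\,\ka\in\bar\Ga,\ x\in\bar\Om\text{ and all }\nu,
\end{equation}
where $\one=(1,\dots,1)$. It holds if $\sum_iF_i\ge c^{-1}$ and $f\le c\norm\nu$. In particular, every concave $F$ which is homogeneous of degree one is allowed, together with any $f$ of at most linear growth. For $\Ga=\Ga_+$ it suffices to check \eqref{growth} at $\ka=0$.

We call $M$ an \emph{almost everywhere regular solution} if it has the following properties. It is locally a Lipschitz graph, uniformly spacelike if $N$ is Lorentzian. It solves \eqref{eq} at every point in the viscosity sense. Outside a closed set of $n$-dimensional measure zero it is smooth and solves \eqref{eq} classically, with principal curvatures in $\Ga$.

\begin{thm}\label{T1}
Let $N$ be Lorentzian and let $M_1,M_2$ be barriers. Then \eqref{eq} has a closed, almost everywhere regular solution $M\subset\bar\Om$.
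\end{thm}

\begin{thm}\label{T2}
Let $N$ be Riemannian and let $M_1,M_2$ be barriers. Then \eqref{eq} has a closed, embedded, almost everywhere regular solution $M\subset\bar\Om$, homologous to $M_1$, in each of the following cases.
\begin{enumerate}
\item[(i)] $\Ga=\Ga_+$.
\item[(ii)] The $M_i$ are graphs of functions $u_1<u_2$ in a normal Gaussian coordinate system around a closed hypersurface $\so$, with $\abs{Du_1}\le1$ and $\abs{u_i}\le\e_0$. Here $\e_0>0$ depends only on the metric near $\so$, on $\Ga$ and on $R$.
\item[(iii)] $N=\R^{n+1}$, the $M_i$ are spheres around the origin with $M_1$ inside $M_2$, $F$ is homogeneous of degree one, and $\partial_\rho\big(\rho f(\rho x,\nu)\big)<0$ whenever $\rho x\in\bar\Om$.
\end{enumerate}
\end{thm}

Case (i) is the situation of \cite[Theorem 1.1]{G07} without the class $(K^*)$, the strictly convex function and the Gaussian coordinates. We have not been able to treat arbitrary cones together with arbitrary barriers in the Riemannian case, where solutions are not known to be local graphs.

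Theorem \ref{T1} relies on a gradient estimate that depends only on $\Om$, $\Ga$ and $R$, cf.\ Theorem \ref{grad}. Both existence theorems rely on the following local result.

\begin{thm}\label{T3}
Every Lipschitz graph in $\bar\Om$ which is a viscosity solution of \eqref{eq}, and which is uniformly spacelike if $N$ is Lorentzian, is almost everywhere regular.
\end{thm}

The singular set in Theorem \ref{T1} cannot be avoided, and the one in Theorem \ref{T3} can have Hausdorff dimension $n$. Both happen already for concave $F$, cf.\ Section \ref{S:ex}.

Let us comment on related work. Lipschitz viscosity solutions of concave curvature equations go back to Trudinger \cite{T}. Lorentzian gradient estimates for smooth solutions were obtained in \cite{Bay,G03,Enz} by differentiating the equation. The role of light rays was discovered for the mean curvature by Bartnik and Simon \cite{BS}, see also \cite{B}.

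For uniformly elliptic equations, partial regularity was derived from Savin's perturbation theorem \cite{S} in \cite{ASS}. Twice differentiability almost everywhere is known for $k$-convex functions with $k>n/2$ \cite{CT}, for the quadratic Hessian equation \cite{SY} and for the scalar curvature equation \cite{FS}; see \cite{Fan} for $k$-Hessian equations. We take from Shankar and Yuan \cite{SY} the idea of using a gradient estimate to turn an averaged Taylor expansion into a pointwise one. Our gradient estimates are proved by the two-point method of Ishii and Lions \cite{IL}. They see only the cone $\Ga$, which is why concavity of $F$ is not needed.

\section{Viscosity solutions and the defining cone}

A smooth function $\phi$ is a \emph{test function} at $p$ if $D\phi(p)\neq0$, resp.\ if $D\phi(p)$ is timelike and past directed. Its level set through $p$ has the normal and second fundamental form
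\[
\nu=a^{-1}D\phi,\qquad h[\phi]=a^{-1}D^2\phi_{|\nu^\perp},\qquad a=\abs{\spd{D\phi}{D\phi}}^{1/2}.
\]
We apply $F$, and the relation $\in\Ga$, to quadratic forms by means of their eigenvalues, and we write $\varPhi[\phi]=F(h[\phi])-f(p,\nu)$.

\begin{definition}
Let $E$ be a closed set and $E'$ the closure of its complement. $E$ is a \emph{subsolution} if $\varPhi[\phi](p)\le0$ for all test functions such that $\phi_{|E}$ has a local maximum at $p\in\bar\Om$. It is a \emph{supersolution} if $\varPhi[\phi](q)\ge0$ for all test functions such that $\phi_{|E'}$ has a local minimum at $q\in\bar\Om$. If both hold, its boundary is a \emph{viscosity solution}.
\end{definition}

For $M=\graph u$ we take $E=\{x^0\le u\}$ and recover the usual notion. We speak of tests from above, resp.\ from below. By \eqref{growth} and $f>0$, a viscosity solution satisfies
\begin{equation}\label{cone}
\begin{aligned}
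h[\phi]-R\norm\nu\, g&\notin\Ga&&\text{for tests from above},\\
h[\phi]&\in\bar\Ga&&\text{for tests from below},
\end{aligned}
\end{equation}
where $g$ is the induced metric. Both conditions are closed. Since $\Ga\neq\R^n$ is convex and symmetric, the second one implies $\tr h[\phi]\ge0$.

We use the semijets of \cite{CIL} and the \emph{theorem of sums} \cite[Theorem 3.2]{CIL} in the following form. Let $w_1,w_2$ be continuous on locally compact subsets of Euclidean space, let $\varphi$ be smooth, and let $w_1(x)+w_2(y)-\varphi(x,y)$ have a local maximum at $(x,y)$. Then for every $\e>0$ there are matrices $X_1,X_2$ with
\[
(D_x\varphi,X_1)\in\bar J^{2,+}w_1(x),\qquad(D_y\varphi,X_2)\in\bar J^{2,+}w_2(y)
\]
and $\operatorname{diag}(X_1,X_2)\le D^2\varphi+\e I$.

The next lemma is a finite difference form of the principle that an equation does not degenerate in a direction of negative curvature. This principle underlies Korevaar's gradient estimate \cite{K}; for general cones it is due to R.~Yuan \cite{Y}.

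\begin{lem}\label{alg}
There is $\gamma=\gamma(\Ga)>0$ with the following property. Let $A\notin\Ga$ and $B\in\bar\Ga$ be quadratic forms on $\R^n$, let $e$ be a unit vector, and let $V'$ denote the projection of $V$ onto $e^\perp$. If $\Lambda>0$ and
\[
B(e,e)\le-\Lambda,\qquad B(V',V')-A(V,V)\le\e\abs V^2\quad\forall\,V,
\]
then $\gamma\Lambda\le\e$.
\end{lem}

\begin{proof}
We may assume $\Lambda=1$. Let $\ka'$ be the eigenvalues of $B$ on $e^\perp$. The diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalues. Hence $(\ka',B(e,e))\in\bar\Ga$, and so $(\ka',-1)\in\bar\Ga$.

Let $m$ be the largest number of negative components of an element of $\bar\Ga$. Then $1\le m<n$, and for some $\alpha>0$ the vector $(-\alpha,\dots,-\alpha,1,\dots,1)$ with $m$ negative components lies in $\bar\Ga$. The dual cone $\Ga^*$ is symmetric and contained in $\bar\Ga_+$. If $a\in\Ga^*$, $\sum a_i=1$ and $a_1\ge\dots\ge a_n$, pairing with this vector gives $na_{m+1}\ge\alpha a_1\ge\alpha/n$. Thus $a_i\ge\gamma:=\alpha/n^2$ for $i\le m$.

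Let $\lambda$ be the increasing rearrangement of $(\ka',0)$. Since $\ka'$ has fewer than $m$ negative components, $\lambda_i=0$ for some $i\le m$, and $\lambda-e_i\in\bar\Ga$. Therefore
\[
a\cdot\lambda=a\cdot(\lambda-e_i)+a_i\ge\gamma .
\]
By the rearrangement inequality this also holds if $a$ is not ordered, so that $\lambda-\gamma\one\in\bar\Ga$. The ordered eigenvalues of $A$ are at least $\lambda-\e\one$. Hence $\e<\gamma$ would imply $A\in\Ga$.
\end{proof}

\section{The regularity theorem}

We work in local coordinates $(x^0,x)$ in which $M=\graph u$, with $u$ Lipschitz. The graph of a smooth function $\tilde u$ has the induced metric $g_{ij}$ and the second fundamental form
\begin{equation}\label{hij}
h_{ij}=\alpha(-\tilde u_{ij}+\beta_{ij}).
\end{equation}
Here $\tilde u_{ij}$ are partial derivatives, and $g_{ij}$, $\alpha>0$, $\beta_{ij}$ are smooth functions of the (spacelike) jet $(x,\tilde u,D\tilde u)$.

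\begin{lem}\label{lip}
Let $\ell$ be an affine function with $\ell(0)=u(0)$ whose graph is spacelike at $0$, and put $w=u-\ell$. Suppose that \eqref{cone} holds for all tests with slope in a fixed neighbourhood of $D\ell$. Then there are $\mu_0,L>0$ such that
\[
\mu:=r^{-1}\sup_{B_{2r}}\abs w+r\le\mu_0\quad\Longrightarrow\quad\abs{Dw}\le L\mu\ \text{ a.e.\ in }B_r.
\]
The constants depend only on $\Ga$, $R$, the Lipschitz constant of $w$, that neighbourhood, and the bounds for the metric near the jet of $\ell$.
\end{lem}

\begin{proof}
Put $W(x)=w(rx)/(r\mu)$, so that $\abs W\le1$ in $\bar B_2$. Let $\omega(s)=s-s^{3/2}/6$. On $(0,4]$ we have $\frac12\le\omega'\le1$ and $\omega''=-\frac18s^{-1/2}$. Fix $x_1\in B_1$. We claim that, for $L$ large and then $\mu_0$ small,
\begin{equation}\label{double}
W(x)-W(y)-L\omega(\abs{x-y})-8\abs{x-x_1}^2-8\abs{y-x_1}^2\le0
\end{equation}
in $\bar B_2\times\bar B_2$. The lemma follows by taking $y=x_1$ and $x\to x_1$.

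Suppose that the left-hand side has a positive maximum at $(x,y)$. Then $x,y\in B_{1/2}(x_1)$ and $0<s:=\abs{x-y}\le4/L$. With $\bar e=(x-y)/s$, set
\[
p_x=L\omega'\bar e+16(x-x_1),\qquad p_y=L\omega'\bar e-16(y-x_1).
\]
The theorem of sums yields $(p_x,X)\in\bar J^{2,+}W(x)$ and $(p_y,Y)\in\bar J^{2,-}W(y)$ with
\begin{equation}\label{XY}
X(\xi,\xi)-Y(\eta,\eta)\le L\omega''\spd{\xi-\eta}{\bar e}^2+\frac Ls\abs{(\xi-\eta)^\perp}^2+17(\abs\xi^2+\abs\eta^2),
\end{equation}
where $\perp$ denotes the component orthogonal to $\bar e$.

If $\mu_0L$ is small, the jets $(rx,u(rx),D\ell+\mu p_x)$ and $(ry,u(ry),D\ell+\mu p_y)$ are close to that of $\ell$ at $0$. Let $T_x,T_y$ be the matrices $(g_{ij})^{-1/2}$ at these jets. From \eqref{cone}, \eqref{hij} and $r\le\mu$ we obtain
\[
A:=-T_xXT_x-cI\notin\Ga,\qquad B:=-T_yYT_y+cI\in\bar\Ga.
\]
Here and below $c$ is independent of $L$. Since the maximum is positive,
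\[
8\abs{x-x_1}^2+8\abs{y-x_1}^2\le W(x)-W(y)\le cs/\mu,
\]
and therefore
\begin{equation}\label{TT}
\abs{T_x-T_y}\le c(rs+\mu\abs{p_x-p_y})\le c\sqrt s.
\end{equation}

Let $e$ be a unit vector such that $T_ye$ is parallel to $\bar e$. Choosing $\xi=0$ and $\eta=T_ye$ in \eqref{XY} gives
\[
B(e,e)\le-c^{-1}Ls^{-1/2}+c.
\]
Next choose $\xi=T_xV$ and $\eta=T_yV'$. Then $\xi-\eta$ differs from $(T_x-T_y)V$ by a multiple of $\bar e$. Since $\omega''<0$, \eqref{TT} gives
\[
B(V',V')-A(V,V)\le cL\abs V^2 .
\]
Lemma \ref{alg} now implies $s^{-1/2}\le c$. This contradicts $s\le4/L$ for large $L$.
\end{proof}

\begin{lem}\label{twice}
Under the assumptions of Theorem \ref{T3}, $u$ has a second order Taylor expansion at almost every point.
\end{lem}

\begin{proof}
Consider $u$ in a small closed ball $\bar B$. The jets of the functions touching $u$ stay in a compact set of spacelike jets. The inequality $\tr h\ge0$ for tests from below thus shows that $\mathcal M^-(D^2u)\le c$ in the viscosity sense, where $\mathcal M^-$ is a minimal Pucci operator.

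Let $u_t$ be the supremum of all paraboloids with Hessian $-tI$ which lie below $u$ in $\bar B$, and put $Z_t=\{u_t=u\}$. For bounded supersolutions of Pucci's equation, the measure of the complement of $Z_t$ in a smaller concentric ball is $O(t^{-\e})$ for some $\e>0$, cf.\ \cite[Lemma 7.8]{CC}. Moreover, $u_t$ is semiconvex. By the theorems of Alexandrov, Rademacher and Lebesgue it is therefore enough to consider a density point of some $Z_t$, $t\in\mathbb N$, at which $u$ is differentiable and $u_t$ has a second order Taylor polynomial $P$.

Let this point be $0$, and let $\ell$ be the affine part of $P$. Then $u-\ell=o(\abs x)$, and $u-P=o(\abs x^2)$ on $Z_t$. Put
\[
m(r)=r^{-2}\sup_{B_r}\abs{u-P}.
\]
For small $r$, Lemma \ref{lip} shows that $u-P$ has Lipschitz constant at most $cr(m(4r)+1)$ in $B_{2r}$. Every point of $B_r$ has distance $o(r)$ from $Z_t\cap B_{2r}$. Hence
\[
m(r)\le o(1)\,(m(4r)+1)\qquad\text{as }r\to0.
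\]
Iterating this inequality shows that $m$ is bounded. The same inequality then gives $m(r)\to0$.
\end{proof}

We recall Savin's theorem \cite[Theorem 1.1]{S}. Let $G(X,p,z,x)$ be nondecreasing in $X$ for $\abs p,\abs z\le\de$ and $x\in B_1$, and let $G(0,0,0,x)=0$. Assume that $G$ is uniformly elliptic and bounded in $C^2$ on the set where also $\abs X\le\de$. Then every continuous viscosity solution of $G=0$ in $B_1$ with sufficiently small supremum norm is of class $C^{2,\alpha}$ in $B_{1/2}$. The required smallness depends only on $n$, $\alpha$, $\de$ and these bounds.

\begin{proof}[Proof of Theorem \ref{T3}]
Write the equation as $G(D^2u,Du,u,x)=0$ with $G=f-F$, which is nondecreasing in $D^2u$. By Lemma \ref{twice} it suffices to show that $u$ is smooth near $0$ whenever $u=P+o(\abs x^2)$ with a quadratic polynomial $P$.

Testing with $P\pm\e\abs x^2$ shows that $P$ satisfies the equation at $0$. Since $f>0$, the principal curvatures of its graph lie in $\Ga$ there. Hence $G$ is smooth and uniformly elliptic near the $2$-jet of $P$.

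The functions $v_r(x)=r^{-2}(u-P)(rx)$ converge to zero uniformly in $B_1$ and solve $G_r=0$, where
\[
G_r(X,p,z,x)=G(D^2P+X,DP(rx)+rp,P(rx)+r^2z,rx).
\]
For small $X$ this operator is smooth in all variables, including $r$ near $0$. The operator $G_0$ depends on $X$ alone and vanishes at $X=0$. The implicit function theorem therefore provides solutions $w_r$ of $G_r=0$ with zero boundary values such that $w_r\to0$ in $C^{4,\alpha}(\bar B_1)$.

The difference $v_r-w_r$ solves the equation given by
\[
G_r(D^2w_r+X,Dw_r+p,w_r+z,x),
\]
and this operator satisfies Savin's assumptions uniformly for small $r$. Thus $u$ is of class $C^{2,\alpha}$ near $0$, and it is smooth by the Schauder estimates.
\end{proof}

\section{The gradient estimate in Lorentzian manifolds}

Let $N$ be Lorentzian, and write $t=x^0$ and $k=-\spd{Dt}{Dt}>0$. A continuous graph $M$ over $\so$ is achronal if and only if $E=\{t\le u\}$ satisfies $I^-(E)\subset E$. In this case no future directed timelike curve runs from $E'$ to $E$, and a future directed causal curve from $E'$ to $E$ lies in $M$. The achronal graphs in $\bar\Om$ are uniformly Lipschitz and form a compact set under uniform convergence.

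\begin{thm}\label{grad}
There is $\e_1=\e_1(\Om,\Ga,R)>0$ such that every achronal viscosity solution $\graph u\subset\bar\Om$ satisfies $\sigma^{ij}u_iu_j\le1-\e_1$ almost everywhere.
\end{thm}

Let $d$ be the distance belonging to $\norm\cdot$, and fix a small $\rho>0$. We consider points $p,q$ within distance $\rho$ of $\bar\Om$ and of each other. Let $\xi$ be the velocity of the short geodesic $[0,1]\to N$ from $q$ to $p$, let $\Pi$ be the parallel transport along it, and set
\[
S(p,q)=\tfrac12\spd\xi\xi,\qquad\de(p,q)=t(p)-t(q).
\]
The function $S$ is smooth, with $D_pS=\xi_p$ and $D_qS=-\xi_q$. By the second variation formula, its Hessian on $N\times N$, viewed as a quadratic form in $(X,Y)\in T_pN\times T_qN$, is
\begin{equation}\label{hessS}
D^2S[X,Y]=\spd{X-\Pi Y}{X-\Pi Y}+\mathcal E[X,Y],\qquad\norm{\mathcal E}\le c\norm\xi^2 .
\end{equation}
Differentiating $\spd{D_pS}{D_pS}=2S=\spd{D_qS}{D_qS}$ shows that
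\begin{equation}\label{kernel}
(\xi_p,0)\text{ and }(0,\xi_q)\text{ lie in the kernel of }\mathcal E.
\end{equation}

We shall test with functions $\varphi=S-\zeta(\de)$, for which
\[
D_p\varphi=\mathcal N_p,\qquad D_q\varphi=-\mathcal N_q,\qquad\mathcal N=\xi-\zeta'Dt .
\]
At either of the two points put
\[
\tau=dt(\xi),\qquad a^2=-\spd{\mathcal N}{\mathcal N},\qquad\theta=a^{-2}\zeta''(\tau^2+2k\zeta)-1.
\]

\begin{lem}\label{two}
There are $\eta,c>0$, depending only on $\Om$, with the following property. Suppose that at $(p,q)$
\begin{equation}\label{zeta}
0<\de\le\eta,\qquad0\le S=\zeta\le\tfrac12\de\zeta',\qquad0<\zeta'\le\eta\de .
\end{equation}
Then $d(p,q)<\rho$. At both points $\mathcal N$ is timelike and future directed, and
\begin{equation}\label{asize}
\norm{\mathcal N}\le c\de,\qquad\tau^2\ge\tfrac34\de^2,\qquad\tfrac12\de\zeta'\le a^2\le3\de\zeta'.
\end{equation}
Moreover, there are a unit vector $e\in\mathcal N_p^\perp$ and an isometry $J:\mathcal N_p^\perp\to\mathcal N_q^\perp$ such that, for all $X=X'+se\in\mathcal N_p^\perp$ with $X'\perp e$,
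\begin{align}
D^2\varphi[0,JX]&\le\abs{X'}^2-\theta_qs^2+c\de\abs X^2,\label{H1}\\
D^2\varphi[X,JX']&\le-\theta_ps^2+c\de\abs X^2,\label{H2}
\end{align}
where $\abs X^2=\spd XX$.
\end{lem}

\begin{proof}
We have $\norm\xi^2=2S+2\tau^2/k$ and $\tau=\de+O(\norm\xi^2)$. As $\rho$ is small, this gives $\norm\xi\le c\de$ and $\tau=\de+O(\de^2)$. Furthermore
\[
a^2=2\zeta'\tau-2\zeta+k\zeta'^2,\qquad dt(\mathcal N)=\tau+k\zeta' .
\]
For small $\eta$ the assertions up to \eqref{asize} follow.

At either point let $\Sigma=\{\xi,Dt\}^\perp$. It is a hyperplane of $\mathcal N^\perp$. Let $e=\alpha\xi+\beta Dt$ be a unit vector in $\mathcal N^\perp$ orthogonal to it. The projection of $Dt$ onto $\mathcal N^\perp$ is parallel to $e$, hence
\begin{equation}\label{dte}
dt(e)^2=-k+a^{-2}dt(\mathcal N)^2=a^{-2}(\tau^2+2k\zeta).
\end{equation}
The relation $\spd e{\mathcal N}=0$ reads $\alpha(2\zeta-\zeta'\tau)+\beta(\tau+k\zeta')=0$, so that $\abs\beta\le c\abs\alpha\zeta'$. From $dt(e)=\alpha\tau-k\beta$ and \eqref{dte} we then get $\abs\alpha\le c/a$. Thus
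\begin{equation}\label{esize}
\abs\beta\le c,\qquad\zeta'\norm e^2\le c\de .
\end{equation}

The bounded vectors $\xi/\de$ and $Dt$ have Gram determinant at most $-\frac34$. Also $\Pi\xi_q=\xi_p$ and $\Pi Dt(q)=Dt(p)+O(\de)$. Hence there is an isometry $J:\Sigma_p\to\Sigma_q$ such that $Z=X'-\Pi JX'$ satisfies $\norm Z\le c\de\abs{X'}$. Notice that $\spd Z{\xi_p}=0$. We extend $J$ by $Je_p=e_q$.

We now evaluate the Hessian on $(X,JX')$. By \eqref{kernel} and \eqref{esize}, the term $\mathcal E$ in \eqref{hessS} is $O(\de^2)\abs X^2$. The other term equals
\[
s^2+2s\beta\,dt(Z)+\spd ZZ=s^2+O(\de)\abs X^2 .
\]
The Hessian of $\zeta(\de)$ is
\[
\zeta''s^2dt(e_p)^2+\zeta'\{D^2t(X,X)-D^2t(JX',JX')\}=(\theta_p+1)s^2+O(\de)\abs X^2,
\]
in view of \eqref{dte} and \eqref{esize}. This proves \eqref{H2}. On $(0,JX)$ the two Hessians are in the same way $\abs X^2$ and $(\theta_q+1)s^2$, up to $O(\de)\abs X^2$. This proves \eqref{H1}.
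\end{proof}

Let $\mathcal A$ be the set of achronal graphs in $\bar\Om$ which satisfy $\tr h[\phi]\ge0$ for all tests from below. It contains all achronal solutions. It is compact, because viscosity inequalities pass to uniform limits.

\begin{lem}\label{null}
No $M\in\mathcal A$ contains a null geodesic segment.
\end{lem}

\begin{proof}
Suppose that $M$ contains such a segment, and prolong it to the past. The geodesic stays in $E$. By global hyperbolicity it leaves the compact set $M$. We can therefore choose distinct points $p^+,p,q_1,q_2$ on it, ordered towards the past and as close to each other as we wish, such that the first three lie in $M$ and $q_2\notin E'$. Put $\de_2=\de(p,q_2)$ and
\[
K=\{q\in E':d(p,q)\le\rho,\ 0\le\de(p,q)\le\de_2\}.
\]
Achronality gives $S(p,\cdot)\ge0$ on $K$. The inequality is strict where $\de=\de_2$. Indeed, otherwise some $q\in E'$, $q\ne q_2$, would be joined to $p^+$ by a broken null geodesic, and hence by a timelike curve.

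Let $j=4n+5$. For small $\e>0$ the function $S-\e\de^j$ on $K$ is nonnegative where $\de\in\{0,\de_2\}$, and it is negative at $q_1$. Let $-m<0$ be its minimum, attained at $q$. Then $\zeta=\e\de^j-m$ satisfies \eqref{zeta} at $(p,q)$, so $\varphi(p,\cdot)$ is a test from below at $q$. By \eqref{asize},
\[
\theta_q\ge\frac{\de\zeta''}{4\zeta'}-1=n .
\]
According to \eqref{H1}, the trace of the Hessian of this test over $\mathcal N_q^\perp$ is at most $-1+c\de_2<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Let $\de_0=\de_0(\Om,\Ga,R)\le\eta$ be small. For $M\in\mathcal A$ consider the compact set
\[
K=\{(p,q)\in E\times E':d(p,q)\le\rho,\ 0\le\de\le\de_0\}.
\]
On $K$ we have $S\ge0$, and by Lemma \ref{null} even $S>0$ where $\de>0$. Since $\mathcal A$ is compact, there is a small $\e>0$, independent of $M$, such that
\begin{equation}\label{claim}
\sqrt{2S}\ge\e(\de+\de^{3/2})
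\end{equation}
on $K\cap\{\de=\de_0\}$. We claim that \eqref{claim} holds on all of $K$ if $M$ is a solution.

Otherwise $\e(\de+\de^{3/2})-\sqrt{2S}$ has a maximum $m>0$ at a pair $(p,q)$ with $0<\de<\de_0$. Put
\[
w(\de)=\e(\de+\de^{3/2})-m,\qquad\zeta=\tfrac12w^2 .
\]
At this pair $0<\sqrt{2S}=w\le\de w'$. Hence \eqref{zeta} holds, and $\varphi=S-\zeta(\de)$ has a local minimum on $E\times E'$ at $(p,q)$. At both points
\[
a^2\theta=(w'\tau-w)^2+ww''(\tau^2+kw^2),
\]
so that \eqref{asize} gives
\begin{equation}\label{theta}
\theta\ge\frac{\de w''}{4w'}\ge\frac{\sqrt\de}{16}.
\end{equation}

We apply the theorem of sums to the zero functions on $E$ and $E'$, in normal coordinates around $p$ and $q$, and obtain forms $X_1,X_2$. The pair $(-\mathcal N_p,-X_1)$ is a limit of jets of tests from above, and $(-\mathcal N_q,X_2)$ is a limit of jets of tests from below. Restricting the forms to $\mathcal N_p^\perp$ resp.\ $\mathcal N_q^\perp$, we infer from \eqref{cone}
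\[
A:=-X_1-R\norm{\mathcal N_p}\,g\notin\Ga,\qquad B:=X_2\in\bar\Ga.
\]
The error in the theorem of sums is arbitrarily small and $\norm{\mathcal N_p}\le c\de$. Hence
\[
B(Y,Y)-A(X,X)\le D^2\varphi[X,Y]+c\de(\abs X^2+\abs Y^2).
\]
Let us identify the two spaces by $J$. Then \eqref{H1}, \eqref{H2} and \eqref{theta} yield
\[
B(e,e)\le-\tfrac1{16}\sqrt\de+c\de,\qquad B(X',X')-A(X,X)\le c\de\abs X^2 .
\]
Lemma \ref{alg} gives $\sqrt\de\le c\de$ with $c=c(\Om,\Ga,R)$. This is impossible if $\de_0$ is small, and the claim is proved.

Letting $p,q\in M$ in \eqref{claim} approach a point where $u$ is differentiable, we obtain $\spd XX\ge\e^2dt(X)^2$ for all tangent vectors $X$. This is the desired estimate.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We use Perron's method in the form due to Ishii, cf.\ \cite[Section 4]{CIL}. Let $U$ be the closed region below $M_1$ in the Lorentzian case and in the cases (ii), (iii). In case (i) let $U$ be a closed collar attached to $\bar\Om$ along $M_1$. Let $\mathcal P$ be the family of all subsolutions $E$ with
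\[
U\subset E\subset U\cup\bar\Om .
\]
It contains $U$, since $M_1$ is a lower barrier. We need two operations.

First, the closure of any union of members of $\mathcal P$ belongs to $\mathcal P$. Indeed, a local maximum of a test function can be made strict by a fourth order term. It is then a limit of local maxima on members of the union.

Secondly, suppose that $E\in\mathcal P$ has a test $\phi$ from below at $q$ with $\phi(q)=0$ and $\varPhi[\phi](q)<0$. Then $q\notin M_2$, since $M_2$ is an upper barrier. In coordinates $z$ centred at $q$ put
\begin{equation}\label{bump}
\tilde E=E\cup\{\abs z\le r,\ \phi+\abs z^4\le\e\},\qquad0<\e\ll r^4\ll1.
\end{equation}
Because $\phi\ge0$ on $E'$, the added points lie in $\{\abs z^4\le\e\}$, and there $\varPhi[\phi+\abs z^4]<0$. Thus $\tilde E\in\mathcal P$. It is strictly larger than $E$, since $q$ is one of its interior points.

\begin{proof}[Proof of Theorem \ref{T1}]
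Consider the members of $\mathcal P$ with $I^-(E)\subset E$. These are the subgraphs of achronal graphs, and $U$ is one of them. The condition is preserved by unions and closures. It is also preserved by \eqref{bump}, since the new part of the boundary is spacelike. Hence there is a largest such $E$, and it is a supersolution. Its boundary is uniformly spacelike by Theorem \ref{grad}, and almost everywhere regular by Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T3} we only have to find a viscosity solution which is locally a Lipschitz graph.

\smallskip
\emph{Case} (i). The largest $E\in\mathcal P$ is a sub- and a supersolution. Since $M_2$ is strictly convex, a short geodesic segment near $\bar\Om$ with endpoints in $E$ stays in $U\cup\bar\Om$. Suppose that a test function, restricted to the segment, has a local maximum at an interior point. Then $h[\phi]$ is not positive definite there, and $\varPhi[\phi]=-f<0$. So the union of $E$ and the segment is a subsolution, and the segment lies in $E$.

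Thus $E$ meets every small geodesic ball around a point of $\bar\Om$ in a convex set. A convex set with interior points is the closure of its interior, and its boundary is locally a Lipschitz graph. Therefore the closure $E_0$ of the interior of $E$ is relatively open in $E$, and $M=\partial E_0\cap\bar\Om$ is the required solution.

\smallskip
\emph{Case} (ii). Let $E=\{x^0\le u\}$ be the largest member of $\mathcal P$ for which $u$ has Lipschitz constant at most $1$ on $\so$. By \eqref{bump}, the supersolution inequality holds for all tests of slope less than $1$. We can thus apply Lemma \ref{lip} in finitely many charts, with constant $\ell$ and $r=\sqrt{\e_0}$. It gives $\abs{Du}\le c\sqrt{\e_0}\le\frac12$. Hence every test has slope less than $1$, and $u$ is a viscosity solution.

\smallskip
\emph{Case} (iii). Let $E$ be the largest member of $\mathcal P$; it is a sub- and a supersolution. By the strict monotonicity there is $c_1>0$ such that
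\[
e^sf(x,\nu)\le f(e^{-s}Ox,O\nu)
\]
for $s>0$ and all rotations $O$ with $\abs{O-I}\le c_1s$, as long as $x$ and $e^{-s}Ox$ lie in $\bar\Om$. Since $F$ is homogeneous, $U\cup e^{-s}OE$ belongs to $\mathcal P$ and is therefore contained in $E$. It follows that $\partial E$ is a Lipschitz radial graph.
\end{proof}

\section{Two examples}\label{S:ex}

The first example is a Lorentzian form of the classical fact that Christoffel's problem need not have a convex solution.

\begin{example}
Let $\so$ be a closed hyperbolic manifold, and let $N$ be the quotient of the cone $I^-(0)$ in Minkowski space by its fundamental group. A past directed unit vector $\nu$ determines a point of $\so$. The Hessian of a function is not controlled by the suprema of the function and of its Laplacian. We can thus choose $w\in C^\infty(\so)$ with $\abs{w-1}+\abs{\Delta w}\le\frac12$ such that $D^2w$ has an eigenvalue greater than $2$ somewhere. Let $\Ga=\Ga_+$ and
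\[
F=\Big(\sum_i\ka_i^{-1}\Big)^{-1},\qquad f(\nu)=(nw-\Delta w)^{-1}.
\]
Hyperboloids of large resp.\ small radius are barriers, so Theorem \ref{T1} applies.

Suppose that there were a smooth closed solution. Its Gau{\ss} map would be a covering of $\so$. With respect to the lifted metric $\sigma_{ij}$, the support function $\tilde w=-\spd x\nu$ would satisfy
\[
h_{ij}=\tilde w\sigma_{ij}-\tilde w_{;ij}>0,\qquad n\tilde w-\Delta\tilde w=f^{-1}.
\]
The maximum principle then gives $\tilde w=w$, contradicting the choice of $w$.
\end{example}

\begin{example}
Let $Z\subset(0,1)$ be any nonempty compact set of measure zero; it may have Hausdorff dimension one. We construct a concave $F$, homogeneous of degree one, and a uniformly spacelike local viscosity solution of $F=1$ with singular set $Z\times\R^{n-1}$.

Let $0\le\rho\le1$ be a regularized distance to $Z$ on $[0,1]$. Thus $\rho$ is comparable to the distance, and $\abs{\rho^{(i)}}\le c_i\rho^{1-i}$ outside $Z$. Put $b=e^{-1/\rho}$. Choose a decreasing sequence $0<\alpha_j\le4^{-j}$ with $\alpha_0=1$ and $\abs{\{\rho\le\alpha_j\}}\le8^{-j}$. With $H=\sum\ka_i$ and $K=\prod\ka_i$, define on $\Ga_+$
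\[
F=\sum_{j\ge1}2^{-j}(H/n)^{1-\alpha_j}K^{\alpha_j/n}.
\]
For $0<\mu\le1$ let $G(\mu)\ge1$ be given by $F(G,\mu,\dots,\mu)=1$. Keeping only the $j$-th summand shows $G\le n^24^j\mu^{-2\alpha_j}$. Hence, for $0<v\le1$,
\[
vG(bv)\le c\,4^j\qquad\text{on }\{\alpha_j<\rho\le\alpha_{j-1}\}.
\]
The right-hand side defines an integrable function which is at most $c/\rho$. By Carath\'eodory's theorem there is an absolutely continuous solution of
\[
\vartheta'=-vG(bv),\qquad v=1/\cosh\vartheta,
\]
on $[0,1]$. Let $u=u(y)$ be a primitive of $\tanh\vartheta$.

The function $\log F(e^r,e^s,\dots,e^s)$ has bounded derivatives of every positive order, and its $r$-derivative is at least $1/n$ for $r\ge s$. So $\log G(e^s)$ also has bounded derivatives of every positive order for $s\le0$. The differential equation then shows that, outside $Z$, each derivative of $u$ is bounded by a constant times a power of $1/\rho$. Consequently $w=b(y)(u(y)-t)$ is smooth, and so is the metric
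\[
-dt^2+dy^2+e^{2w}\abs{dz}^2,\qquad z\in\R^{n-1}.
\]

The $C^1$ graph $\{t=u(y)\}$ is uniformly spacelike, with normal $\nu=-v^{-1}(\partial_t+u'\partial_y)$. Outside $Z$ its principal curvatures are $-v^{-3}u''=G(bv)$ and, with multiplicity $n-1$, $dw(\nu)=bv$. Thus $F=1$ there.

As $y$ approaches $Z$ we have $u''\to-\infty$. Hence the points over $Z$ are singular and admit no tests from below. A test from above at such a point has nonpositive curvature in the $z$-directions, because $dw=0$ there. It therefore satisfies $F=0<1$, and the graph is a viscosity solution.
\end{example}

\end{document}
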